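# A proof of the Segal–Wang theorem without fixed points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a finite group $G$ act on a locally compact space $X$. Wang, extending work of Segal, showed that $\bigoplus_n K_{G\wr S_n}(X^n)\otimes\mathbb C$ is the free supercommutative algebra on countably many copies of $K_G(X)\otimes\mathbb C$. The known proofs rest on the Atiyah–Segal fixed-point decomposition and on the conjugacy classes, centralizers and fixed sets of wreath products. We replace these by one idempotent, the characteristic function of the $n$-cycles, and use only the basic properties of equivariant K-theory. The Hopf and Heisenberg structures come out of the same argument. The proof also works over $\mathbb Q$ and for compact Lie groups.

## 1. Introduction

All spaces are locally compact and Hausdorff. We write $K_\Gamma=K^0_\Gamma\oplus K^1_\Gamma$ for equivariant K-theory with compact supports and $R(\Gamma)$ for the representation ring. **Both are tensored with $\mathbb C$.**

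Let $G$ be a finite group and $X$ a $G$-space. The wreath product $G_n=G^n\rtimes S_n$ acts on $X^n$ by
$$((g_1,\dots,g_n),s)\cdot(x_1,\dots,x_n)=(g_1x_{s^{-1}(1)},\dots,g_nx_{s^{-1}(n)}).$$
Put
$$F_n(X)=K_{G_n}(X^n),\qquad F(X)=\bigoplus_{n\ge0}F_n(X),$$
and call $n$ the *weight*. The product of $a\in F_k(X)$ and $b\in F_l(X)$ is
$$ab=\operatorname{Ind}_{G_k\times G_l}^{G_{k+l}}(a\times b).$$
For a $\mathbb Z/2$-graded vector space $W$, let $\mathcal S(W)=\operatorname{Sym}(W^0)\otimes\Lambda(W^1)$.

**Theorem** (Wang [W, Theorem 3]). *There is an isomorphism of $(\mathbb Z_{\ge0}\times\mathbb Z/2)$-graded algebras*
$$\mathcal S\Big(\bigoplus_{r\ge1}q^rK_G(X)\Big)\;\cong\;F(X),$$
*where $q^r$ marks weight $r$. In particular, if the dimensions $d_i=\dim K^i_G(X)$ are finite, then*
$$\sum_{n\ge0}q^n\dim F_n(X)=\prod_{r\ge1}\frac{(1+q^r)^{d_1}}{(1-q^r)^{d_0}}.$$

### Earlier proofs

Segal [S2] proved the theorem for trivial $G$ and compact $X$, and Wang adapted his argument. It starts from the Atiyah–Segal theorem [AS],
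$$K_\Gamma(Y)\cong\bigoplus_{[\gamma]}K\big(Y^\gamma/Z_\Gamma(\gamma)\big).$$
One classifies the conjugacy classes of $G_n$, determines their centralizers, and finds how these act on the fixed sets in $X^n$. One then applies the Künneth formula and reassembles the summands by a second use of [AS]. This calculation identifies the underlying graded vector spaces.

Combariza, Rodríguez and Velásquez [CRV, §4] gave another proof, for finite $G$-CW complexes, which treats the product explicitly. It uses the same ingredients together with Kuhn's formula for the character of an induced bundle. The recent Hochschild homology analogue of Anno, Baranovsky and Logvinenko [ABL] also decomposes over conjugacy classes and centralizers.

### What is new

The contribution of this note is the proof. For $n\ge1$, let $e_n\in R(G_n)$ be the class function that is $1$ on the elements lying over $n$-cycles of $S_n$ and $0$ elsewhere. Put
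$$P_n(X)=e_nF_n(X).$$
There are two steps.

* **A.** The algebra $F(X)$ is free on $\bigoplus_nP_n(X)$, by a short formal argument.
* **B.** The functor $P_n$ is a cohomology theory in $X$. So the map $V\mapsto e_nV^{\boxtimes n}$ from $K_G$ to $P_n$ can be tested on cells, where it is an isomorphism by a one-line trace computation and the identity $L^n-1=n(L-1)$ in $K(S^2)$.

The table compares the ingredients.

| Purpose | [W], [CRV] | Here |
|---|---|---|
| Splitting $F_n(X)$ | Atiyah–Segal theorem | $1=e_n+(1-e_n)$ |
| Group theory | all conjugacy classes of $G_n$ and their centralizers | a normal form over an $n$-cycle |
| Topology | fixed sets, centralizer actions, K-theory of the quotients | exact sequences |
| Compatibility with products | induced character formula | holds by construction |
| Hopf structure | Mackey double coset calculation | the fold map $X\sqcup X\to X$ |

Both approaches need the Künneth formula. Both also need an induction over cells, which in the earlier approach lies inside the quoted theorems. We prove these two standard facts in §2. No result of [W], [S2] or [AS] is used.

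Steps A and B occupy §3 and §4. In §5 we deduce Wang's Hopf algebra and Heisenberg theorems, and extend the theorem to compact Lie groups. I have not seen this extension in the literature; the decomposition of [AS] displayed above does not apply to it.

Several ideas are borrowed. Power operations and their additivity modulo induced classes go back to Atiyah [A], and $V\mapsto ne_nV^{\boxtimes n}$ is Wang's operation $\varphi^n$. Step A is the classical argument with primitive elements [MM], which Zelevinsky [Z] applied to representations of wreath products. The principle that a power functor becomes exact once induced terms are killed is familiar from the Tate diagonal [NS, §III.1]. Lemma 1 is a form of Dold's comparison argument for half-exact functors [D].

## 2. Standard background

Let $X^+=X\cup\{\infty\}$ be the one-point compactification. A *morphism* from $X$ to $Y$ is a pointed equivariant map $X^+\to Y^+$. Proper equivariant maps are morphisms. So is the collapse $X^+\to U^+$ for an open invariant $U\subset X$; it induces *extension by zero*. Products of morphisms are morphisms, since $(X\times Y)^+=X^+\wedge Y^+$.

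A *theory* is a contravariant functor $h=h^0\oplus h^1$ to $\mathbb Z/2$-graded vector spaces with three properties:

* it is homotopy invariant;
* for $A\subset X$ closed and invariant, $h(X\setminus A)\to h(X)\to h(A)$ extends to a six-term exact sequence;
* it takes directed inverse limits of compact spaces to direct limits.

Since $\infty$ is a retract of $X^+$, extension by zero identifies
$$h(X)=\ker\big(h(X^+)\to h(\infty)\big).\tag{1}$$

We use the following basic facts; see [S1].

**(K1)** $K_\Gamma$ is a theory with values in $R(\Gamma)$-modules. It has natural, associative, supercommutative external products. On compact spaces, $K^0_\Gamma$ is the complexified Grothendieck group of equivariant vector bundles. Also $K^0_\Gamma(\mathrm{pt})=R(\Gamma)$ and $K^1_\Gamma(\mathrm{pt})=0$.

**(K2)** $K^1_\Gamma(X)=K^0_\Gamma(X\times\mathbb R)$. Let $L$ be the Hopf line bundle and $\beta=L-1\in K^0(\mathbb R^2)\subset K^0(S^2)$. Then $\beta^2=0$, and $x\mapsto x\times\beta$ is an isomorphism $K_\Gamma(X)\to K_\Gamma(X\times\mathbb R^2)$.

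**(K3)** For $H\le\Gamma$ and an $H$-space $Z$, restriction $K_\Gamma(\Gamma\times_HZ)\to K_H(Z)$ is an isomorphism.

For a $\Gamma$-space $Y$, induction $K_H(Y)\to K_\Gamma(Y)$ is given on bundles by $V\mapsto\bigoplus_{\gamma\in\Gamma/H}\gamma V$. It extends to all spaces and both degrees by (1) and (K2). The following properties are immediate from this formula.

**(K4)** Induction is natural in $Y$, transitive and invariant under conjugation. It satisfies $\operatorname{Ind}(x\cdot\operatorname{Res}y)=\operatorname{Ind}(x)\cdot y$, where the dot is the tensor product and either factor may be a representation. The inverse of (K3) is extension by zero from $Z$ followed by induction.

**Lemma 1** (induction over cells). *Let $h,k$ be theories on $G$-spaces and $t:h^0\to k^0$ a natural transformation. Call $X$ good if $t_X$ is bijective. Suppose that*

1. *$G/H$ and $G/H\times\mathbb R$ are good for every $H\le G$;*
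2. *$X$ is good if and only if $X\times\mathbb R^2$ is good.*

*Then every $G$-space is good.*

*Proof.* Every open cell $C=G/H\times\mathbb R^d$ is good. Let $X$ be a finite $G$-CW complex. We show by induction on the number of cells that all $X\times\mathbb R^i$ are good, the empty case being trivial.

Remove a top cell $C$ to get a subcomplex $A$. For $i\ge1$ the Puppe sequence gives an exact sequence
$$h^0(A\times\mathbb R^{i+1})\to h^0(C\times\mathbb R^i)\to h^0(X\times\mathbb R^i)\to h^0(A\times\mathbb R^i)\to h^0(C\times\mathbb R^{i-1}),$$
and likewise for $k$. Its arrows are induced by morphisms, so they commute with $t$. The five lemma settles $i\ge1$, and hypothesis 2 settles $i=0$.

A compact $X$ embeds equivariantly in a product of copies of $\mathbb R^G$ by $x\mapsto(f(g^{-1}x))_{f,g}$, where $f$ runs over $C(X,\mathbb R)$. It is therefore the inverse limit of the compact invariant polyhedral neighbourhoods of its images in the finite subproducts. These are finite $G$-CW complexes, so $X$ is good. The general case follows from (1). ∎

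**Künneth formula.** *The external product $K_G(X)\otimes K_{G'}(Y)\to K_{G\times G'}(X\times Y)$ is bijective.*

*Proof.* Both sides are theories in each variable, and multiplying a variable by $\mathbb R$ only shifts degrees. For two orbits the assertion is $R(H)\otimes R(H')=R(H\times H')$. Apply Lemma 1 first in $X$, with $Y$ an orbit, and then in $Y$. ∎

## 3. Step A: the algebra is free on the $P_n$

By (K1) and (K4), $F$ is a functor to associative supercommutative algebras. For commutativity, conjugate by the permutation that exchanges the two blocks of coordinates. Define $\Delta:F(X)\to F(X)\otimes F(X)$ in weight $n$ by restricting to the subgroups $G_k\times G_{n-k}$, $0\le k\le n$, and applying the Künneth formula.

A permutation fails to be an $n$-cycle exactly when it is conjugate into some $S_k\times S_{n-k}$ with $0<k<n$. This gives two facts.

**(E1)** For $0<k<n$, the idempotent $e_n$ restricts to zero on $G_k\times G_{n-k}$. By (K4), it therefore kills every class induced from that subgroup.

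**(E2)** $1-e_n=\sum_{0<k<n}\operatorname{Ind}f_k$ for some $f_k\in R(G_k\times G_{n-k})$.

For (E2), note that the characteristic function of a conjugacy class of $S_k\times S_{n-k}$ induces to a positive multiple of the characteristic function of the class of $S_n$ containing it. This proves the identity for $S_n$, and we pull it back to $G_n$.

**Proposition A.** *Let $P=\bigoplus_{n\ge1}P_n(X)$. The algebra map $\Phi:\mathcal S(P)\to F(X)$ extending the inclusion of $P$ is bijective.*

*Proof. The map $\Delta$ is multiplicative.* Let $Y=X_1\sqcup X_2$ consist of two copies of $X$. Then
$$Y^n=\coprod_{k=0}^nG_n\times_{G_k\times G_{n-k}}\big(X_1^k\times X_2^{n-k}\big).$$
By (K3) and Künneth, restriction gives a linear isomorphism $\rho:F(Y)\to F(X)\otimes F(X)$. By (K4), its inverse is $a\otimes b\mapsto i_1(a)\,i_2(b)$, where $i_1,i_2:F(X)\to F(Y)$ are the extensions by zero. These are algebra maps and $F(Y)$ is supercommutative, so $\rho$ is an algebra isomorphism. Now $\Delta$ is pullback along the fold map $Y\to X$ followed by $\rho$. Hence it is an algebra map.

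*The map $\Phi$ is surjective.* For $x\in F_n(X)$ with $n\ge1$, (E2) and (K4) give
$$x=e_nx+\sum_{0<k<n}\operatorname{Ind}(f_k\cdot\operatorname{Res}x).$$
The first term lies in $P$. By Künneth, the others are sums of products of elements of smaller weight. Induct on $n$.

*The map $\Phi$ is injective.* By (E1), $\Delta y=y\otimes1+1\otimes y$ for $y\in P$. Give $\mathcal S(P)$ the multiplicative coproduct defined on generators by the same formula. Then $\Phi$ respects coproducts.

Suppose $x\ne0$ is an element of $\ker\Phi$ of least weight $n$; necessarily $n\ge1$. The element $\Delta x-x\otimes1-1\otimes x$ is killed by $\Phi\otimes\Phi$. It involves only weights less than $n$ in each factor, where $\Phi$ is injective, so it is zero. Hence $m\Delta x=2x$, where $m$ is multiplication.

But $m\Delta$ is the algebra endomorphism that doubles each generator, so it acts on $\mathcal S^j(P)$ as $2^j$. Thus $x\in\mathcal S^1(P)=P$, on which $\Phi$ is injective. This is a contradiction. ∎

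## 4. Step B: the functor $P_n$ is $K_G$

Fix $n\ge1$, and write $E(Y)=e_nK_{G_n}(Y)$ for a $G_n$-space $Y$. Since $e_n$ is idempotent, $E$ is a theory on $G_n$-spaces. By definition $P_n(X)=E(X^n)$.

**Lemma 2.** *Let $Y_1,\dots,Y_n$ be closed subsets of a $G_n$-space $Y$, permuted by $G_n$ according to its map to $S_n$. If every point of $Y$ lies in some but not all of the $Y_i$, then $E(Y)=0$.*

*Proof.* Put $I(y)=\{i:y\in Y_i\}$. The closed invariant sets $\{|I(y)|\ge k\}$ filter $Y$. The strata are
$$\{|I(y)|=k\}=G_n\times_{G_k\times G_{n-k}}\{y:I(y)=\{1,\dots,k\}\},\qquad0<k<n.$$
By (K3) and (E1), $E$ vanishes on each stratum. By exactness it vanishes on $Y$. ∎

**Proposition B.** *There is a natural $\mathbb Z/2$-graded isomorphism $p_n:K_G(X)\to P_n(X)$. For a vector bundle $V$ on a compact $X$, it is given by $p_n(V)=e_nV^{\boxtimes n}$.*

*Proof.* **(a) $P_n$ is a theory.** The functor $X\mapsto X^n$ preserves homotopies and inverse limits, so only exactness needs proof.

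Let $A\subset X$ be closed and invariant, with complement $U$, and put $Z=X^n\setminus U^n$. Lemma 2 applies to $Z\setminus A^n$ with $Y_i=\{x_i\in A\}$. So restriction $E(Z)\to E(A^n)$ is bijective. The exact sequence of $Z\subset X^n$ is therefore the required sequence for $P_n(U)\to P_n(X)\to P_n(A)$.

**(b) Suspension.** Let $W$ be any $G_n$-space. Lemma 2 applies to $W\times(\mathbb R^n\setminus\text{diagonal})$ with $Y_i=\{t_i=\max_jt_j\}$. So restriction to the diagonal, $E(W\times\mathbb R^n)\to E(W\times\mathbb R)$, is bijective. Applying this once or twice, we see that restriction to the diagonal of $(\mathbb R^d)^n$ is an isomorphism
$$\delta:P_n(X\times\mathbb R^d)\xrightarrow{\ \cong\ }E(X^n\times\mathbb R^d),\qquad d=1,2.$$
In particular, $P_n^0(X\times\mathbb R)\cong P^1_n(X)$. It therefore suffices to construct the isomorphism $p_n$ in degree $0$, for all $X$.

**(c) The map.** For $G$-bundles $V,V'$ on a compact $X$,
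$$(V\oplus V')^{\boxtimes n}=\bigoplus_{k=0}^n\operatorname{Ind}_{G_k\times G_{n-k}}^{G_n}\big(V^{\boxtimes k}\boxtimes V'^{\,\boxtimes(n-k)}\big).$$
By (E1), $V\mapsto e_nV^{\boxtimes n}$ is additive. It thus defines a natural linear map $p_n:K_G^0(X)\to P^0_n(X)$ for compact $X$, and by (1) for all $X$. It remains to check the two hypotheses of Lemma 1.

**(d) Orbits.** Let $X=G/H$, so that $X^n=G_n/H_n$. By (K3), both $K^1_G(X)$ and $P^1_n(X)$ vanish. So $X\times\mathbb R$ is good, by (b). On $X$ itself, $p_n$ is the map
$$R(H)\to e_nR(H_n),\qquad V\mapsto e_nV^{\otimes n}.$$

Let $\tau=(1\,2\,\cdots\,n)$ and $a_h=((h,1,\dots,1),\tau)$. Every element of $H_n$ over an $n$-cycle is conjugate to some $a_h$. To see this, first conjugate it to the form $((h_1,\dots,h_n),\tau)$. Conjugation by $(k_1,\dots,k_n)\in H^n$ then replaces $h_i$ by $k_ih_ik_{i-1}^{-1}$, with indices modulo $n$. We can make this $1$ successively for $i=2,\dots,n$.

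It follows that the map
$$c:e_nR(H_n)\to R(H),\qquad(cf)(h)=f(a_h),$$
is injective. (Conjugating by $(k,\dots,k)$ shows that $cf$ is a class function.)

The element $a_h$ acts on $V^{\otimes n}$ by
$$v_1\otimes\dots\otimes v_n\mapsto hv_n\otimes v_1\otimes\dots\otimes v_{n-1}.$$
In a tensor product basis, only the vectors $v\otimes\dots\otimes v$ contribute to the trace, which is therefore $\operatorname{tr}(h|V)$. Thus $c\,p_n=\mathrm{id}$. Since $c$ is injective, $p_n$ is bijective.

**(e) Periodicity.** We claim that, for $x\in K^0_G(X)$,
$$\delta\,p_n(x\times\beta)=n\,p_n(x)\times\beta\quad\text{in }E^0(X^n\times\mathbb R^2).\tag{2}$$
Extension by zero gives injections
$$E^0(X^n\times\mathbb R^2)\hookrightarrow E^0((X^+)^n\times\mathbb R^2)\hookrightarrow E^0((X^+)^n\times S^2).$$
The first is injective by (K2) and (1) for $P_n$. The second is injective because $\infty$ is a retract of $S^2$. So, by naturality and linearity, we may check (2) in the last group, with $x=V$ a bundle on $X^+$ and $\delta$ the restriction to the diagonal of $(S^2)^n$.

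On that diagonal, $(V\boxtimes L)^{\boxtimes n}$ becomes $V^{\boxtimes n}\boxtimes L^{\otimes n}$. The group $S_n$ acts trivially on $L^{\otimes n}$, because $L$ is a line bundle. Since $L^n=(1+\beta)^n=1+n\beta$, we get
$$\delta\,p_n(V\boxtimes L-V\boxtimes1)=p_n(V)\times(L^n-1)=n\,p_n(V)\times\beta.$$
This proves (2).

As $\delta$, the product with $\beta$ and multiplication by $n$ are bijective, (2) shows that $X$ is good if and only if $X\times\mathbb R^2$ is good. Lemma 1 completes the proof. ∎

**Proof of the Theorem.** Propositions B and A give isomorphisms of graded algebras
$$\mathcal S\Big(\bigoplus_{r\ge1}q^rK_G(X)\Big)\xrightarrow{\ \mathcal S(\oplus p_r)\ }\mathcal S\Big(\bigoplus_{r\ge1}P_r(X)\Big)\xrightarrow{\ \Phi\ }F(X),$$
natural in $X$. Counting monomials gives the dimension formula. ∎

## 5. Consequences of the proof

### The Hopf algebra

The isomorphism $\Phi$ respects coproducts. So $F(X)$, with induction as product and restriction as coproduct, is the standard graded Hopf algebra $\mathcal S(P)$. This proves [W, Theorem 2].

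### The Heisenberg superalgebra

Choose any even linear isomorphisms $\omega_r:K_G(X)\to P_r(X)$, for example $\omega_r=rp_r$. Define $\mathrm{ch}_r:F(X)\to K_G(X)$ to be $x\mapsto r\,\omega_r^{-1}(e_rx)$ in weight $r$ and zero in other weights. Wang's maps $\omega_r$ and $\mathrm{ch}_r$ are of this form by their definition, so what follows includes his operators.

For $v\in K_G(X)$ and $\eta\in K_G(X)^*$, put
$$a_r(v)x=\omega_r(v)\,x,\qquad a_{-r}(\eta)=\big((\eta\circ\mathrm{ch}_r)\otimes1\big)\circ\Delta.$$

**Corollary 1** ([W, Theorem 4]). *For $r,s\ge1$, the supercommutators are*
$$[a_{-r}(\eta),a_s(v)]=r\,\delta_{rs}\,\eta(v),\qquad[a_r(v),a_s(w)]=0,\qquad[a_{-r}(\eta),a_{-s}(\eta')]=0.$$
*The space $F(X)$ is irreducible under these operators.*

*Proof.* Take $\eta$ homogeneous. By (E1), the functional $\ell=\eta\circ\mathrm{ch}_r$ kills products of two elements of positive weight. It also kills $1$. So $\ell(xy)=\ell(x)\varepsilon(y)+\varepsilon(x)\ell(y)$, where $\varepsilon$ is the projection to weight $0$. Since $\Delta$ is multiplicative, $a_{-r}(\eta)$ is a superderivation.

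This derivation sends the generator $\omega_s(v)$ to the scalar $r\delta_{rs}\eta(v)$, which gives the first relation. The second is supercommutativity. The third bracket is a superderivation that kills all generators, so it vanishes.

By Proposition A, $F(X)$ is a polynomial superalgebra, and our operators include all the partial derivatives and all multiplications by variables. Any nonzero polynomial can be differentiated to a nonzero constant, and $1$ generates $F(X)$. This proves irreducibility. ∎

### Rational coefficients and compact Lie groups

**Corollary 2.** *The Theorem holds for every compact Lie group $G$, and with $\mathbb Q$ in place of $\mathbb C$.*

*Proof.* Let $G$ be a compact Lie group, and let all subgroups be closed. The facts (K1)–(K3) and the identity $R(H\times H')=R(H)\otimes R(H')$ hold in this generality. We used induction only from subgroups of finite index, and $e_n$ and the $f_k$ are pulled back from symmetric groups. Just two points need attention.

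The first is the approximation in Lemma 1. By the Peter–Weyl theorem, a compact $G$-space embeds in a product of finite-dimensional representations. In place of polyhedral neighbourhoods, use compact neighbourhoods that are regular sublevel sets of invariant smooth functions. Illman's theorem [I] says that a compact smooth $G$-manifold, with or without boundary, is a finite $G$-CW complex. So the proof of Lemma 1 goes through.

The second is that, in part (d) of Proposition B, the function $cf$ must lie in $R(H)$. For a representation $\pi$ of $H_n$, the class function $h\mapsto\operatorname{tr}\big(\pi(h,1,\dots,1)\,\pi(\tau)\big)$ is a finite sum of matrix coefficients of $H$. It is therefore a finite linear combination of characters, as required.

Finally, the characters of $S_n$ are rational, so $e_n$ is a rational combination of them. Hence the maps $p_n$ and $\Phi$ are defined over $\mathbb Q$. They become bijective after tensoring with $\mathbb C$, so they are bijective over $\mathbb Q$. ∎

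## References

[A] M. F. Atiyah, *Power operations in K-theory*, Quart. J. Math. Oxford (2) 17 (1966), 165–193.

[ABL] R. Anno, V. Baranovsky and T. Logvinenko, *The Hochschild homology of a noncommutative symmetric quotient stack*, arXiv:2512.25039.

[AS] M. F. Atiyah and G. Segal, *On equivariant Euler characteristics*, J. Geom. Phys. 6 (1989), 671–677.

[CRV] G. Combariza, J. Rodríguez and M. Velásquez, *Induced character in equivariant K-theory, wreath products and pullback of groups*, arXiv:1902.07097.

[D] A. Dold, *Halbexakte Homotopiefunktoren*, Lecture Notes in Math. 12, Springer, 1966.

[I] S. Illman, *The equivariant triangulation theorem for actions of compact Lie groups*, Math. Ann. 262 (1983), 487–501.

[MM] J. Milnor and J. Moore, *On the structure of Hopf algebras*, Ann. of Math. 81 (1965), 211–264.

[NS] T. Nikolaus and P. Scholze, *On topological cyclic homology*, Acta Math. 221 (2018), 203–409.

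[S1] G. Segal, *Equivariant K-theory*, Publ. Math. IHÉS 34 (1968), 129–151.

[S2] G. Segal, *Equivariant K-theory and symmetric products*, unpublished manuscript, 1996 (as described in [W] and [ABL]).

[W] W. Wang, *Equivariant K-theory, wreath products, and Heisenberg algebra*, Duke Math. J. 103 (2000), 1–23; arXiv:math/9907151.

[Z] A. Zelevinsky, *Representations of finite classical groups: a Hopf algebra approach*, Lecture Notes in Math. 869, Springer, 1981.
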